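# A short proof of the Das–Daws–Salmi admissibility theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Das, Daws and Salmi proved that every finite-dimensional unitary representation of a locally compact quantum group is admissible if the quantum group is unimodular or is a bicrossed product by a scaling group. They treated the two cases by different methods. We obtain both from one cancellation in the defining equation of a representation, which also gives a formula for the required inverse. We then give a short proof of their version of Wang's theorem on Property (T), and show that its covariance hypotheses hold automatically.

## 1. Introduction

Let $\mathbb G$ be a locally compact quantum group. An $n$-dimensional unitary representation of $\mathbb G$ is a unitary matrix $U=(U_{ij})$ over $L^\infty(\mathbb G)$ such that
$$\Delta(U_{ij})=\sum_k U_{ik}\otimes U_{kj},\qquad\text{that is,}\qquad(\Delta\otimes\iota)U=U_{13}U_{23}.$$
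Following Sołtan [So], $U$ is *admissible* if its transpose $U^{\mathsf T}=(U_{ji})$ is invertible. Equivalently, $\overline U=(U_{ij}^*)=(U^{\mathsf T})^*$ is invertible. By spectral permanence, it does not matter whether we invert over $L^\infty(\mathbb G)$ or over $M(C_0(\mathbb G))$.

Daws conjectured that every such $U$ is admissible [Da, Conjecture 7.2]. This is known for Kac algebras and for compact and discrete quantum groups; see [Da] and [CKS, Theorem 2.3]. The main theorem of Das, Daws and Salmi is the following.

**Theorem A** ([DDS, Theorems 4.2 and 4.3]). *Suppose that either*

1. *$\mathbb G$ is unimodular, or*
2. *$\mathbb G=\mathbb K\ltimes\mathbb R$ is the bicrossed product of an arbitrary locally compact quantum group $\mathbb K$ with $\mathbb R$, for the matching given by the scaling group of $\mathbb K$.*

*Then every finite-dimensional unitary representation of $\mathbb G$ is admissible.*

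Their principal application is a quantum version of Wang's theorem [Wa]. It had been known for quantum groups with trivial scaling group [CN, BK]. We prove it in the following form.

**Theorem B.** *Let $\mathbb G$ be any locally compact quantum group, and let $A=C_0^u(\widehat{\mathbb G})$. The following are equivalent.*

- *(a) $\mathbb G$ has Property (T).*
- *(b) Every finite-dimensional irreducible representation is isolated in the spectrum $\widehat A$.*
- *(c) Some finite-dimensional irreducible representation is isolated in $\widehat A$.*
- *(d) $A\cong B\oplus M_n(\mathbb C)$ for some C\*-algebra $B$ and some $n\ge1$.*

*These conditions imply that $\mathbb G$ is unimodular. Any representation as in (c) is covariant for the scaling group of $A$, and any decomposition as in (d) is invariant under that group.*

In [DDS, Theorem 5.15], covariance in (c) and invariance in (d) are assumptions. They are removed in [DDS, Corollary 6.2] for the quantum groups of Theorem A. For second countable $\mathbb G$, one could also remove them by combining that corollary with [BK, Theorem 6.3].

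### What is new

The contribution is a simpler proof. To my knowledge, the only previous proof of Theorem A is that of [DDS].

- **The unimodular case.** The proof in [DDS] lifts $U$ and the modular groups to the universal C\*-algebra and applies the counit. It then descends, smooths by a Gaussian, and invokes the admissibility criterion [Da, Proposition 3.11]. We start from the same two modular relations, but need none of these steps. Two matrix computations in $L^\infty(\mathbb G)$ suffice (Lemmas 1 and 2).
- **The bicrossed product.** The proof in [DDS] uses the representation theory of bicrossed products and maximal corepresentations to identify the universal C\*-algebra of the dual. It then applies the same criterion. Here this case follows from the same two lemmas, by translating the real variable.
- **Wang's theorem.** The proof in [DDS] uses an invariant mean on the Eberlein algebra and a spectral argument for compact intertwiners. We use the partial trace of one projection. Connectedness of $\mathbb R$ removes the covariance hypotheses, with no countability assumption.

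Section 2 contains the whole proof of Theorem A. Section 3 proves Theorem B, and Section 4 recovers the weak mixing corollaries of [DDS]. We do not settle the admissibility conjecture for arbitrary $\mathbb G$.

## 2. Proof of Theorem A

### Standard facts

Let $\sigma$ and $\sigma'$ be the modular groups of the left and right Haar weights. Let $\tau$ be the scaling group, $S$ the antipode and $R$ the unitary antipode. One-parameter automorphism groups of von Neumann algebras are understood to be pointwise $\sigma$-weakly continuous. The following facts hold for every locally compact quantum group.

**(F1)** The groups $\sigma$ and $\tau$ commute, and
$$\Delta\sigma_t=(\tau_t\otimes\sigma_t)\Delta,\qquad \Delta\sigma'_t=(\sigma'_t\otimes\tau_{-t})\Delta .$$
The first relation determines $\tau$, because the slices $(\iota\otimes\omega)\Delta(x)$ span a $\sigma$-weakly dense subspace of $L^\infty(\mathbb G)$. See [KV1, Proposition 6.8] and [KV2, §1].

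**(F2)** The map $R$ is an involutive \*-antiautomorphism, and $S=R\tau_{-i/2}$ [KV1, §5]. The coefficients of any unitary representation lie in the domain of $S$, and $S(U_{ij})=U_{ji}^*$ [Wo, Theorem 1.6].

We apply maps to matrices entrywise, so the last identity reads $S(U)=U^*$. Put
$$U^c=R(U)^{\mathsf T}.$$
The map $X\mapsto R(X)^{\mathsf T}$ is an involutive \*-antiautomorphism of $M_n(L^\infty(\mathbb G))$. Hence $U^c$ is unitary and $U^{cc}=U$.

Call $U$ *covariant* if there is a positive invertible $Q\in M_n(\mathbb C)$ with
$$\tau_t(U)=Q^{it}UQ^{-it}\qquad(t\in\mathbb R).\tag{1}$$

### Two lemmas

**Lemma 1.** *If $U$ is covariant, then $\overline U=\overline Q^{\,-1/2}\,U^c\,\overline Q^{\,1/2}$. In particular, $U$ is admissible.*

*Proof.* The right side of (1) is entire in $t$, so $\tau_{-i/2}(U)=Q^{1/2}UQ^{-1/2}$. Applying $R$ and using (F2) gives
$$U^*=Q^{1/2}R(U)Q^{-1/2}.$$
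Since $Q$ has scalar entries, transposing gives the stated formula. Its right side is invertible because $U^c$ is unitary. ∎

**Lemma 2.** *Suppose that there are one-parameter automorphism groups $\lambda,\rho$ of $L^\infty(\mathbb G)$ with*
$$(\rho_t\otimes\iota)\Delta=(\iota\otimes\lambda_t)\Delta,\qquad \tau_t=\lambda_t\rho_{-t}.\tag{2}$$
*Then every finite-dimensional unitary representation $U$ of $\mathbb G$ is covariant.*

*Proof.* Applied to $U$, the first relation gives $\rho_t(U)_{13}U_{23}=U_{13}\lambda_t(U)_{23}$. Therefore
$$\bigl(U^*\rho_t(U)\bigr)_{13}=\bigl(\lambda_t(U)U^*\bigr)_{23}.$$
The entries on the left lie in $L^\infty(\mathbb G)\otimes1$, and those on the right lie in $1\otimes L^\infty(\mathbb G)$. So both sides equal a scalar unitary matrix $v_t$, and
$$\rho_t(U)=Uv_t,\qquad\lambda_t(U)=v_tU.$$
The map $t\mapsto v_t=U^*\rho_t(U)$ is continuous, and $Uv_{s+t}=\rho_s(Uv_t)=Uv_sv_t$. Thus $v_t=Q^{it}$ for a positive invertible matrix $Q$. Finally,
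$$\tau_t(U)=\lambda_t(Uv_{-t})=Q^{it}UQ^{-it}.\qquad∎$$

One should think of $\lambda$ and $\rho$ as left and right translations. The first relation in (2) is then the associative law $(xg)y=x(gy)$, and the second says that scaling is a conjugation.

It remains to write down $\lambda$ and $\rho$ in the two cases.

### The unimodular case

Here $\sigma=\sigma'$, so (F1) gives $(\sigma_s\otimes\tau_{-s})\Delta=(\tau_s\otimes\sigma_s)\Delta$. Composing with $\tau_{-s}\otimes\tau_s$ yields
$$(\tau_{-s}\sigma_s\otimes\iota)\Delta=(\iota\otimes\tau_s\sigma_s)\Delta.$$
Hence (2) holds with
$$\rho_t=\tau_{-t/2}\,\sigma_{t/2},\qquad\lambda_t=\tau_{t/2}\,\sigma_{t/2}.$$

### The bicrossed product

We first unwind the definition [VV, §2]. Put $\mathbb H=\widehat{\mathbb K}$. Then $L^\infty(\mathbb G)=L^\infty(\mathbb H)\mathbin{\bar\otimes}L^\infty(\mathbb R)$, whose elements we write as functions $\mathbb R\to L^\infty(\mathbb H)$. All maps below are normal, so it suffices to read the formulas on $C_0(\mathbb R,C_0(\mathbb H))$.

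The comultiplication is $\Delta(f)=W^*(1\otimes f)W$, where
$$W=W^{\mathbb R}_{24}Z_{134},\qquad Z(s)=(\iota\otimes\tau^{\mathbb K}_s)(W^{\mathbb H})=(\tau^{\mathbb H}_{-s}\otimes\iota)(W^{\mathbb H}),$$
and $W^{\mathbb R},W^{\mathbb H}$ are the left multiplicative unitaries. In other words,
$$\Delta(f)(r,s)=(\tau^{\mathbb H}_{-s}\otimes\iota)\,\Delta^{\mathbb H}\bigl(f(r+s)\bigr).\tag{3}$$
The left Haar weight is the dual weight of Lebesgue measure [VV, §2]. Since $\mathbb K$ acts trivially on $\mathbb R$, this is the tensor product of the left Haar weight of $\mathbb H$ with Lebesgue measure. So $\sigma_t=\sigma^{\mathbb H}_t\otimes\iota$.

By (3) and (F1) for $\mathbb H$, we have $\Delta\sigma_t=\bigl((\tau_t^{\mathbb H}\otimes\iota)\otimes\sigma_t\bigr)\Delta$. Thus $\tau_t=\tau_t^{\mathbb H}\otimes\iota$. Now define
$$(\lambda_tf)(r)=f(r+t),\qquad(\rho_tf)(r)=\tau^{\mathbb H}_{-t}\bigl(f(r+t)\bigr).$$
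Then $\lambda_t\rho_{-t}=\tau_t$. By (3), both $(\rho_t\otimes\iota)\Delta(f)$ and $(\iota\otimes\lambda_t)\Delta(f)$ are the function
$$(r,s)\longmapsto(\tau^{\mathbb H}_{-s-t}\otimes\iota)\,\Delta^{\mathbb H}\bigl(f(r+s+t)\bigr).$$
So (2) holds in this case too, and Lemmas 1 and 2 prove Theorem A. ∎

**Remark.** In the first case we used only $\sigma=\sigma'$, which holds whenever the modular element is central. In that case (1) is a representation-level form of Radford's formula; compare [VD].

## 3. Proof of Theorem B

Representations may now be infinite-dimensional, and $X\otimes Y$ denotes $X_{12}Y_{13}$. We use the basic properties of $A=C_0^u(\widehat{\mathbb G})$ from [Ku]:

- There is a unitary $\mathbb W\in M(C_0(\mathbb G)\otimes A)$ whose slices $(\omega\otimes\iota)\mathbb W$, for $\omega\in L^1(\mathbb G)$, are dense in $A$.
- The formula $X=(\iota\otimes\pi_X)\mathbb W$ matches unitary representations of $\mathbb G$ with nondegenerate representations of $A$, and preserves intertwiners.
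- The flipped comultiplication $D:A\to M(A\otimes A)$ satisfies $\pi_{X\otimes Y}=(\pi_X\otimes\pi_Y)D$.
- The scaling group $\hat\tau$ of $A$ is pointwise norm continuous, and $(\tau_t\otimes\hat\tau_t)\mathbb W=\mathbb W$.

In particular, (1) is equivalent to $\pi_U\circ\hat\tau_{-t}=\operatorname{Ad}Q^{it}\circ\pi_U$, which is covariance in the sense of [DDS]. We also use the standard reformulation of Property (T): the trivial representation $1$ is isolated in $\widehat A$ [CN, Proposition 3.2].

Let $X$ be finite-dimensional and irreducible. As for any C\*-algebra, $\{X\}$ is closed in $\widehat A$. If it is also open, then $\pi_X$ represents the corresponding ideal faithfully and irreducibly, so that ideal is a matrix algebra. Its unit $z_X$ is a central projection in $A$, and for every representation $Y$,
$$\pi_Y(z_X)\neq0\iff X\subset Y.\tag{4}$$
Conversely, a matrix direct summand of $A$ gives an isolated point. This proves (c)⇔(d).

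**Lemma 3.** *Let $X$ be a finite-dimensional isolated point of $\widehat A$. Then $\hat\tau_t(z_X)=z_X$ for all $t$, and $X$ is covariant.*

*Proof.* The central projections $\hat\tau_t(z_X)$ depend norm continuously on $t$. Distinct commuting projections are at distance $1$, so this path is constant. Hence $\hat\tau$ restricts to a continuous one-parameter group on $z_XA$, which $\pi_X$ identifies with $M_n(\mathbb C)$. Every such group has the form $\operatorname{Ad}Q^{-it}$. Since $\pi_X(a)=\pi_X(z_Xa)$, we get $\pi_X\circ\hat\tau_{-t}=\operatorname{Ad}Q^{it}\circ\pi_X$. ∎

This proves the covariance and invariance assertions of Theorem B. The next lemma yields both directions of Wang's theorem. Like the earlier proofs [CN, DDS], it rests on Frobenius reciprocity.

**Lemma 4.** *Let $U$ be a covariant finite-dimensional unitary representation, and let $X$ be a finite-dimensional isolated point of $\widehat A$. For irreducible $Y$,*
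$$X\subset U\otimes Y\iff Y\subset U^c\otimes X,\tag{5}$$
*and every $Y$ satisfying these conditions is isolated.*

*Proof.* The matrix $\overline U$ satisfies the representation identity. By Lemma 1, $U^c$ is therefore a unitary representation similar to $\overline U$.

Take bounded operators $T_1,\dots,T_n:H_X\to H_Y$. Suppressing identity tensor factors, unitarity of $U$ gives
$$T_iX=\sum_jU_{ij}YT_j\ \text{ for all }i\quad\iff\quad\sum_iT_iU_{ij}^*X=YT_j\ \text{ for all }j.$$
The left side says that the column $(T_i)$ intertwines $X$ with $U\otimes Y$. The right side says that the row $(T_i)$ intertwines $\overline U\otimes X$ with $Y$. As $X$ and $Y$ are irreducible, (5) follows.

Now put
$$y=\bigl((\operatorname{Tr}\circ\pi_U)\otimes\iota\bigr)D(z_X)\in M(A).$$
Then $\pi_Y(y)$ is the partial trace of the projection $\pi_{U\otimes Y}(z_X)$, so it vanishes exactly when that projection does. By (4) and (5), the open set
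$$\{Y\in\widehat A:\pi_Y(yA)\neq0\}$$
consists precisely of the irreducible subrepresentations of $U^c\otimes X$. It is thus a finite open set of closed points, so each of its points is isolated. ∎

**(c)⇒(a).** Let $X$ be finite-dimensional and isolated. By Lemma 3 we may take $U=X$ in Lemma 4. Since $X\subset X\otimes1$, the trivial representation is isolated.

**(a) implies unimodularity.** This is the argument of [DDS, Theorem 6.1]. Let $\delta$ be the modular element. The unitaries $\delta^{it}$ are one-dimensional representations [KV1, Proposition 7.12], and the associated characters $\chi_t$ of $A$ satisfy
$$\chi_t\bigl((\omega\otimes\iota)\mathbb W\bigr)=\omega(\delta^{it}).$$
By density, $t\mapsto\chi_t(a)$ is continuous for every $a\in A$. The function $\chi_t(z_1)$ takes values in $\{0,1\}$ and equals $1$ at $t=0$, so it is identically $1$. By (4), $\delta^{it}=1$ for all $t$, and $\mathbb G$ is unimodular.

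**(a)⇒(b).** Since $\mathbb G$ is unimodular, Section 2 shows that all its finite-dimensional unitary representations are covariant. Given an irreducible one $V$, apply Lemma 4 with $X=1$ and $U=V^c$. It shows that $U^c\otimes1=V$ is isolated.

**(b)⇒(c).** Take the trivial representation. ∎

## 4. The weak mixing corollaries

The remaining main results of [DDS] are quantum versions of theorems of Bekka–Valette and Kerr–Pichot. As in [DDS], we derive them from Wang's theorem and a C\*-algebraic result of Brannan and Kerr.

Following [BK], call a representation *weakly mixing* if it has no nonzero finite-dimensional subrepresentation. The definition in [DDS] excludes only admissible subrepresentations. By Theorem A, the two definitions agree for the quantum groups covered by their corollaries.

Fix a separable infinite-dimensional Hilbert space $H$. Give the set $\operatorname{Rep}(\mathbb G,H)$ of unitary representations on $H$ its usual topology, that of pointwise strong convergence of the maps $\pi_U$. We use the following result.

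> [BK, Theorem 3.7] If a separable unital C\*-algebra has no finite-dimensional isolated point in its spectrum, then its weakly mixing representations form a dense $G_\delta$ among its unital representations on $H$.

**Corollary C.** *Let $\mathbb G$ be second countable.*

1. *If $\mathbb G$ does not have Property (T), then the weakly mixing representations form a dense $G_\delta$ in $\operatorname{Rep}(\mathbb G,H)$, and one of them has almost invariant vectors.*
2. *If $\mathbb G$ has Property (T), then they form a closed nowhere dense set, and no weakly mixing representation has almost invariant vectors.*

This contains [DDS, Corollaries 6.3 and 6.4]. It also covers the nonunimodular case, which was proved by a separate argument in [BK, Theorem 6.3].

*Proof.* (1) The algebra $A$ is separable, and by Theorem B its spectrum has no finite-dimensional isolated point. If $A$ is nonunital, the same holds for its unitization, because the additional character is not isolated. A weakly mixing representation of the unitization does not contain that character, so it is nondegenerate on $A$. In either case, the quoted theorem gives the first assertion.

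Choose weakly mixing $U_k$ converging to the trivial representation on $H$. Then $\bigoplus_kU_k$ is weakly mixing and weakly contains $1$, that is, it has almost invariant vectors.

(2) By Theorem B and (4), $U$ is weakly mixing exactly when $\pi_U(z_X)=0$ for every finite-dimensional irreducible $X$. This is a closed condition.

Choose unitaries $w_k:H\to H\oplus\mathbb C$ converging strongly to the inclusion. For any $U$, the representations $w_k^*(U\oplus1)w_k$ converge to $U$ and are not weakly mixing. So the closed set has empty interior. The last assertion follows from the definition of Property (T). ∎

## References

[BK] M. Brannan and D. Kerr, *Quantum groups, property (T), and weak mixing*, Comm. Math. Phys. 360 (2018); arXiv:1706.00554.

[CKS] A. Chirvasitu, J. Krajczok and P. M. Sołtan, *Compact quantum group structures on type-I C\*-algebras*, arXiv:2008.03772.

[CN] X. Chen and C.-K. Ng, *Property T for general locally compact quantum groups*, arXiv:1509.02262.

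[Da] M. Daws, *Remarks on the quantum Bohr compactification*, Illinois J. Math. 57 (2013); arXiv:1307.1412.

[DDS] B. Das, M. Daws and P. Salmi, *Admissibility Conjecture and Kazhdan's Property (T) for quantum groups*, J. Funct. Anal. 276 (2019); arXiv:1804.03969. Numbering follows the arXiv version.

[Ku] J. Kustermans, *Locally compact quantum groups in the universal setting*, Internat. J. Math. 12 (2001), 289–338.

[KV1] J. Kustermans and S. Vaes, *Locally compact quantum groups*, Ann. Sci. École Norm. Sup. 33 (2000), 837–934.

[KV2] J. Kustermans and S. Vaes, *Locally compact quantum groups in the von Neumann algebraic setting*, Math. Scand. 92 (2003), 68–92.

[So] P. M. Sołtan, *Quantum Bohr compactification*, Illinois J. Math. 49 (2005), 1245–1270.

[VD] A. Van Daele, *Locally compact quantum groups. Radford's $S^4$ formula*, arXiv:0708.2202.

[VV] S. Vaes and L. Vainerman, *Extensions of locally compact quantum groups and the bicrossed product construction*, Adv. Math. 175 (2003), 1–101.

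[Wa] P. S. Wang, *On isolated points in the dual spaces of locally compact groups*, Math. Ann. 218 (1975), 19–34.

[Wo] S. L. Woronowicz, *From multiplicative unitaries to quantum groups*, Internat. J. Math. 7 (1996), 127–149.
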